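\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\R}{\mathscr{R}^{\Lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wnu}{\widetilde{\nu}}
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\gdim}{\dim_q^{\pi}}
\newcommand{\pr}[2]{\langle h_{#1},#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}
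\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Monomial bases and indecomposability]{Monomial bases and indecomposability of the cyclotomic quiver Hecke superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R(\beta)$ be the cyclotomic quiver Hecke superalgebra of an {\it arbitrary} Cartan superdatum. We prove that every nonzero $\R(\beta)$ is indecomposable, and that its center is non-negatively graded and one-dimensional in degree zero. In the purely even case this proves a conjecture of Shan, Varagnolo and Vasserot, in all symmetrizable types and over all fields. We also refine the graded dimension formula of Hu and Shi and lift its positive terms to explicit monomials which span $e(\nu)\R(\beta)e(\nu')$ for all $\nu,\nu'$. They form a basis whenever the formula has no negative term. This gives monomial bases of many new bi-weight spaces, and of the whole algebra when $\Lam$ is large compared with $\beta$.
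\end{abstract}

\maketitle

\section{Introduction}

Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} categorified the negative half of a quantum group by means of the quiver Hecke algebras, and Kang and Kashiwara \cite{KK} showed that the cyclotomic quotients of these algebras categorify the integrable highest weight modules. Kang, Kashiwara and Tsuchioka \cite{KKT} defined a super version, in which each simple root is declared even or odd. The corresponding categorification theorems are due to Kang, Kashiwara and Oh (\cite{KKO1}, \cite{KKO2}).

Two basic problems about a cyclotomic quotient $\R(\beta)$ are to write down a basis and to find the blocks. Hu and Shi computed the graded dimension of every bi-weight space $e(\nu)\R(\beta)e(\nu')$, in \cite{HS1} for the even case and in \cite{HS2} for the super case. They deduced monomial bases for some of these spaces, and proved that $\R(\beta)$ is indecomposable when $\beta$ is a sum of distinct simple roots. In this paper we strengthen their dimension formula to a statement about elements of the algebra, and we prove indecomposability for all $\beta$.

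We fix a Cartan superdatum with index set $I=I_{\rm even}\sqcup I_{\rm odd}$, polynomials $(Q_{i,j})_{i,j\in I}$ and a weight $\Lam\in P^+$; see Section 2. The ground field $\bk$ is arbitrary, except that $\operatorname{char}\bk\neq2$ if $I_{\rm odd}\neq\emptyset$. Graded dimensions $\gdim$ lie in $\Z[q^{\pm1},\pi]$, where $q$ records the degree and $\pi$, with $\pi^2=1$, records the parity. For $i,j\in I$ and $m\in\Z$ put
$$
\chi_{ij}:=q^{-(\al_i|\al_j)}\pi^{\rmp(i)\rmp(j)},\qquad \xi_i:=\chi_{ii}^{-1},\qquad (m)_i:=\frac{1-\xi_i^m}{1-\xi_i}.
$$
A {\it run} of a word $\eta\in I^n$ is a maximal interval of positions on which $\eta$ is constant. If the position $k$ lies in the run $[a,c]$, we set
$$
N(\eta,k):=\Bigl\langle h_{\eta_k},\Lam-\sum_{j<k}\al_{\eta_j}\Bigr\rangle,\qquad L(\eta,k):=N(\eta,a)-(c-a).
$$
Thus $L(\eta,k)$ is the average of $N(\eta,-)$ over the run. For $k\le c$ we write $\tau_{[c,k]}:=\tau_{c-1}\tau_{c-2}\cdots\tau_k$, which is $1$ if $k=c$.

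\begin{dfn}\label{def:mon}
Let $\beta\in Q_n^+$ and $\nu,\nu'\in I^\beta$. Let $\Sym(\nu,\nu')$ be the set of $w\in\Sym_n$ with $\nu'_{w(t)}=\nu_t$ for all $t$. For such a $w$ and $1\le t\le n$, let $\eta^t$ be the subword of $\nu'$ on the set of positions $\{w(1),\dots,w(t)\}$. Let $k_t:=\#\{j\le t\mid w(j)\le w(t)\}$, and let $c_t$ be the right end of the run of $\eta^t$ containing $k_t$. We define
\begin{gather*}
N^\Lam(w,\nu,t):=N(\eta^t,k_t),\qquad L^\Lam(w,\nu,t):=L(\eta^t,k_t),\\
\chi(w,\nu):=\prod_{j<t,\ w(j)>w(t)}\chi_{\nu_j\nu_t}.
\end{gather*}
For $r=(r_1,\dots,r_n)\in\Z_{\geq0}^n$ we set
$$
m_{w,r}:=y_1y_2\cdots y_n\,e(\nu')\in e(\nu)\R(\beta)e(\nu'),\qquad y_t:=\tau_{[t,c_t]}\,x_{c_t}^{r_t}\,\tau_{[c_t,k_t]}.
$$
Let $\cB(\nu,\nu')$ be the family of all $m_{w,r}$ with $w\in\Sym(\nu,\nu')$ and $0\le r_t<L^\Lam(w,\nu,t)$ for every $t$.
\end{dfn}

In this notation the formula of Hu and Shi \cite[Theorem 1.2]{HS2} reads
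\begin{equation}\label{HSformula}
\gdim e(\nu)\R(\beta)e(\nu')=\sum_{w\in\Sym(\nu,\nu')}\chi(w,\nu)\prod_{t=1}^n\bigl(N^\Lam(w,\nu,t)\bigr)_{\nu_t}.
\end{equation}
It can have negative terms even for the nilHecke algebra. Our first theorem removes the cancellation inside each run and realizes the positive terms by monomials.

\begin{thm}\label{thmA}
Let $\beta\in Q_n^+$ and let $\nu,\nu'\in I^\beta$ be arbitrary.
\begin{enumerate}
\item[1)] We have
$$
\gdim e(\nu)\R(\beta)e(\nu')=\sum_{w\in\Sym(\nu,\nu')}\chi(w,\nu)\prod_{t=1}^n\bigl(L^\Lam(w,\nu,t)\bigr)_{\nu_t}.
$$
\item[2)] The family $\cB(\nu,\nu')$ spans $e(\nu)\R(\beta)e(\nu')$.
\item[3)] If $\prod_tL^\Lam(w,\nu,t)\geq0$ for all $w\in\Sym(\nu,\nu')$, or if $\prod_tN^\Lam(w,\nu,t)\geq0$ for all $w\in\Sym(\nu,\nu')$, then $\cB(\nu,\nu')$ is a $\bk$-basis of $e(\nu)\R(\beta)e(\nu')$.
\end{enumerate}
\end{thm}

\begin{cor}\label{corA}
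Let $\beta=\sum_i n_i\al_i\in Q_n^+$.
\begin{enumerate}
\item[1)] Let $\wnu\in I^\beta$ be a word in which each letter that occurs occupies a single run. Write $i\prec j$ if $i$ precedes $j\neq i$ in $\wnu$. For arbitrary $\nu\in I^\beta$ put
$$
\ell_t:=\Bigl\langle h_{\nu_t},\Lam-\sum_{j<t,\ \nu_j\prec\nu_t}\al_{\nu_j}\Bigr\rangle-\#\{j<t\mid\nu_j=\nu_t\}.
$$
Then $\{x_1^{r_1}\cdots x_n^{r_n}m_{w,0}\mid w\in\Sym(\nu,\wnu),\ 0\le r_t<\ell_t\}$ is a $\bk$-basis of $e(\nu)\R(\beta)e(\wnu)$.
\item[2)] If $\pr{i}{\Lam}\geq2(n_i-1)$ for all $i\in I$, then $\bigsqcup_{\nu,\nu'\in I^\beta}\cB(\nu,\nu')$ is a $\bk$-basis of $\R(\beta)$.
\end{enumerate}
\end{cor}

The two basis theorems of \cite{HS2} cover the case $\nu=\wnu$ of Part 1) and the case of Part 2) in which all $n_i\le1$. For $I_{\rm odd}=\emptyset$, Part 1) is \cite[Theorem 1.5]{HS1}; its extension to superalgebras was left open in \cite{HS2}. The family $\cB(\nu,\nu')$ is not always a basis, see Example \ref{ex}.

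We now turn to blocks. For $I_{\rm odd}=\emptyset$ and $\operatorname{char}\bk=0$, Shan, Varagnolo and Vasserot conjectured in \cite[Conjecture 3.33]{SVV} that the center of a nonzero $\R(\beta)$ is one-dimensional in degree zero, so that $\R(\beta)$ is indecomposable. Indecomposability over an arbitrary field is \cite[Conjecture A]{HS4}. The known cases include the following.
\begin{itemize}
\item Symmetric finite type, by \cite{SVV} and \cite{Web} in characteristic zero and by \cite{HS3} in positive characteristic.
\item Affine type $A$, when the isomorphism of \cite{BK1} with cyclotomic Hecke algebras applies (\cite{LM}, \cite{Bru}). In this setting the whole center has recently been determined in \cite{HMSW}.
\item Any Cartan superdatum, when $\beta$ is a sum of distinct simple roots (\cite[Theorem 1.9]{HS2}).
\end{itemize}
In the even case it is also known that the center has no negative degree part (\cite{SVV}, \cite[Theorem 1.1]{HS4}). Our second theorem proves both conjectures, together with their super analogues.

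\begin{thm}\label{thmB}
For any Cartan superdatum, any polynomials $(Q_{i,j})$, any $\Lam\in P^+$ and any $\beta\in Q^+$ with $\R(\beta)\neq0$, the center $Z$ of $\R(\beta)$ satisfies
$$
Z_d=0\quad\text{for }d<0,\qquad Z_0=\bk\cdot1 .
$$
The same holds for the supercenter. In particular, $\R(\beta)$ is an indecomposable algebra.
\end{thm}

\begin{cor}\label{corB}
\begin{enumerate}
\item[1)] The blocks of $\bigoplus_{\beta\in Q_n^+}\R(\beta)$ are the algebras $\R(\beta)$ for which $\Lam-\beta$ is a weight of the integrable highest weight module $V(\Lam)$.
\item[2)] If $I_{\rm odd}=\emptyset$ and $\R(\beta)\neq0$, then the cocenter of $\R(\beta)$ is one-dimensional in its top degree $2(\Lam|\beta)-(\beta|\beta)$.
\end{enumerate}
\end{cor}

Part 2) answers a question raised in the introduction of \cite{HS4}.

We prove Theorem \ref{thmB} by induction on the height of $\beta$, without any geometry. A degree estimate for one simple root at a time, in the spirit of Cautis and Lauda \cite{CL}, settles the case where $\Lam-\beta$ is not dominant. When $\Lam-\beta$ is dominant, the same estimate shows that a central element of degree zero acts on $e(\nu)$ by a scalar depending only on the last letter of $\nu$. The remaining step is to show that these scalars agree. We do this by a confluence argument for chains of weights descending from $\Lam$ to $\Lam-\beta$.

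Section 2 contains the definitions and the commutation theorem of Kang, Kashiwara and Oh, on which both theorems rest. Theorem \ref{thmA} and Corollary \ref{corA} are proved in Section 3. Section 4 establishes the degree estimate, and Section 5 proves Theorem \ref{thmB} and Corollary \ref{corB}. The last two sections are independent of Section 3.

\section{Preliminary}

A {\it Cartan superdatum} consists of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, a weight lattice $P$, linearly independent simple roots $\al_i\in P$, simple coroots $h_i\in\operatorname{Hom}(P,\Z)$ with $\pr{i}{\al_j}=a_{ij}$, and a partition $I=I_{\rm even}\sqcup I_{\rm odd}$ such that $a_{ij}$ is even for $i\in I_{\rm odd}$. The lattice $P$ carries a symmetric form with $(\al_i|\lam)=d_i\pr{i}{\lam}$, where $d_i\in\Z_{>0}$. We write $\rmp(i)\in\Z_2$ for the parity of $i$ and $P^+$ for the set of dominant weights. Put $\N:=\Z_{\ge0}$ and $Q^+:=\bigoplus_i\N\al_i$. An element $\beta=\sum n_i\al_i\in Q^+$ has height $|\beta|=\sum n_i$ and support $\supp\beta=\{i\mid n_i\ne0\}$. Let $Q_n^+$ be the set of elements of height $n$, and let $I^\beta:=\{\nu\in I^{|\beta|}\mid\sum_t\al_{\nu_t}=\beta\}$.

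Choose $Q_{i,j}(u,v)=\sum_{r,s}t_{i,j;(r,s)}u^rv^s$ with coefficients in $\bk$ such that $Q_{i,i}=0$, $t_{i,j;(r,s)}=t_{j,i;(s,r)}$, and $t_{i,j;(-a_{ij},0)}\ne0$ for $i\neq j$. We require that $t_{i,j;(r,s)}\neq0$ only if $rd_i+sd_j=-(\al_i|\al_j)$ and $r\rmp(i)=0$ in $\Z_2$.

\begin{dfn}[\cite{KKT}]
Let $\beta\in Q_n^+$. The {\it cyclotomic quiver Hecke superalgebra} $\R(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. Writing $\rmp_k:=\rmp(\nu_k)$, the relations are
\begin{align*}
&x_ke(\nu)=e(\nu)x_k,\qquad \tau_ae(\nu)=e(s_a\nu)\tau_a,\qquad x_1^{\pr{\nu_1}{\Lam}}e(\nu)=0,\\
&x_kx_le(\nu)=(-1)^{\rmp_k\rmp_l}x_lx_ke(\nu)\quad(k\neq l),\\
&\tau_ax_ke(\nu)=(-1)^{\rmp_k\rmp_a\rmp_{a+1}}x_k\tau_ae(\nu)\quad(k\neq a,a+1),\\
&\tau_a\tau_be(\nu)=(-1)^{\rmp_a\rmp_{a+1}\rmp_b\rmp_{b+1}}\tau_b\tau_ae(\nu)\quad(|a-b|>1),\\
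&(\tau_ax_{a+1}-(-1)^{\rmp_a\rmp_{a+1}}x_a\tau_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu),\\
&(x_{a+1}\tau_a-(-1)^{\rmp_a\rmp_{a+1}}\tau_ax_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu),\\
&\tau_a^2e(\nu)=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
&(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)=\delta_{\nu_a,\nu_{a+2}}G\,e(\nu).
\end{align*}
Here, with $H:=Q_{\nu_a,\nu_{a+1}}(x_{a+2},x_{a+1})-Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})$, we take $G=H/(x_{a+2}-x_a)$ if $\nu_a$ is even and $G=(-1)^{\rmp_{a+1}}(x_{a+2}-x_a)H/(x_{a+2}^2-x_a^2)$ if $\nu_a$ is odd.
\end{dfn}

The algebra $\R(\beta)$ is finite dimensional (\cite[\S7]{KKO1}) and $(\Z\times\Z_2)$-graded. We record a bidegree $(d,s)$ as $q^d\pi^s$. Then $e(\nu)$, $x_ke(\nu)$ and $\tau_ae(\nu)$ have bidegrees $1$, $\xi_{\nu_k}$ and $\chi_{\nu_a\nu_{a+1}}$. The parity of a homogeneous element $a$ is denoted by $\bar a$. We refer to the positions $1,\dots,n$ as strands and to their letters as colours.

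On consecutive strands of one colour we have $\tau_k^2=0$, and the braid relations hold up to sign. So for a permutation $u$ of these strands, $\tau_u$ is well defined up to sign, and $\tau_u\tau_{u'}$ equals $\pm\tau_{uu'}$ if the lengths add and $0$ otherwise. On such strands, induction on $r$ gives
\begin{equation}\label{dots}
x_{k+1}^r\tau_k=\pm\tau_kx_k^r+\sum_{u+v=r-1}\pm x_k^ux_{k+1}^v,\qquad
\tau_kx_k^r\tau_k=\sum_{u+v=r-1}\pm x_k^ux_{k+1}^v\tau_k .
\end{equation}

It is convenient to index the algebras by weights. Put $R_\lam:=\R(\Lam-\lam)$ if $\Lam-\lam\in Q^+$, and $R_\lam:=0$ otherwise. Let $\be_i\in R_\lam$ be the sum of the $e(\nu)$ such that $\nu$ ends in $i$. Adding a last strand of colour $i$ defines a unital homomorphism $R_{\lam+\al_i}\to\be_iR_\lam\be_i$, which we suppress from the notation. We obtain bimodules
$$
F_i1_{\lam+\al_i}:=R_\lam\be_i,\qquad E_i1_\lam:=\be_iR_\lam .
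$$
Juxtaposition denotes tensor product, and the symbol $1_\lam$ indicates that $R_\lam$ acts on the right. For instance, $E_iF_j1_\lam=\be_iR_{\lam-\al_j}\be_j$.

All modules and bimodules are finite dimensional and $(\Z\times\Z_2)$-graded. The shift $q^d\pi^sM$ is obtained from $M$ by adding $(d,s)$ to all bidegrees and multiplying the left action of each homogeneous $a$ by $(-1)^{s\bar a}$. Shifts commute with tensor products up to isomorphism.

The next theorem is proved in \cite[\S9]{KKO1}; see also \cite[\S8]{KKO2}, and \cite[\S5]{KK} for the even case. With the maps made explicit, it expresses the inversion relations of the Kac--Moody $2$-supercategory of \cite{BE}, cf.\ \cite[\S16]{BK2}.

\begin{thm}[Kang--Kashiwara--Oh]\label{KKO}
Let $\Lam-\lam\in Q_n^+$, $i,j\in I$ and $m=\pr{i}{\lam}$. Consider the bimodule homomorphism
$$
\sigma_{ij}:\chi_{ij}F_jE_i1_\lam\to E_iF_j1_\lam,\qquad a\otimes b\mapsto(-1)^{\rmp(i)\rmp(j)\bar a}a\tau_nb .
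$$
\begin{enumerate}
\item[1)] If $i\neq j$, then $\sigma_{ij}$ is an isomorphism.
\item[2)] If $m\geq0$, then $\sigma_{ii}$ is injective and $E_iF_i1_\lam=\im\sigma_{ii}\oplus\bigoplus_{k=0}^{m-1}R_\lam x_{n+1}^k$. Here $R_\lam x_{n+1}^k$ is a free left $R_\lam$-module on $x_{n+1}^k\be_i$, and is isomorphic to $\xi_i^kR_\lam$ as a bimodule.
\item[3)] If $m\le0$, then $\sigma_{ii}$ is surjective and $\xi_i^{-1}F_iE_i1_\lam\cong E_iF_i1_\lam\oplus\bigoplus_{k=1}^{-m}\xi_i^{-k}R_\lam$.
\end{enumerate}
\end{thm}

In the split Grothendieck group of bimodules we therefore have
\begin{equation}\label{EF}
[E_iF_j1_\lam]=\chi_{ij}[F_jE_i1_\lam]+\delta_{ij}\,(\pr{i}{\lam})_i\,[R_\lam].
\end{equation}
Summing two geometric series gives, for $m\in\Z$ and $b\geq1$,
\begin{equation}\label{sum}
\sum_{j=0}^{b-1}\xi_i^{j}\,(m-2j)_i=(b)_i\,(m-b+1)_i=\sum_{j=0}^{b-1}\xi_i^j\,(m-b+1)_i .
\end{equation}
Applying \eqref{EF} $b$ times, and then \eqref{sum} with $m=\pr{i}{\lam}+2(b-1)$, we get
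\begin{equation}\label{EbF}
[E_i^bF_i1_\lam]=\xi_i^{-b}[F_iE_i^b1_\lam]+\xi_i^{1-b}\,(b)_i\,(\pr{i}{\lam}+b-1)_i\,[E_i^{b-1}1_\lam].
\end{equation}

\section{Graded dimensions and monomial bases}

In this section we prove Theorem \ref{thmA}. The main step is to find generators of a restricted projective module, one run at a time.

Fix $\beta\in Q_n^+$, $\eta\in I^\beta$ and $i\in I$. For $0\le k\le n$, let $S_k$ be the subalgebra of $\R(\beta)$ generated by the idempotents $e(\nu)$ and by $x_1,\dots,x_k,\tau_1,\dots,\tau_{k-1}$. Set $M_0:=0$ and
$$
M_k:=\sum_{\nu\in I^\beta,\ \nu_k=i}e(\nu)S_ke(\eta)\qquad(1\le k\le n).
$$
Any term containing $M_0$ is to be read as zero. We apply the surjectivity statements of Theorem \ref{KKO} to the first $k$ strands and then add strands of colours $\eta_{k+1},\dots,\eta_n$. This gives
\begin{equation}\label{step}
M_k=S_{k-1}\tau_{k-1}M_{k-1}+\delta_{\eta_k,i}\sum_{0\le s<N(\eta,k)}S_{k-1}x_k^se(\eta).
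\end{equation}

\begin{lem}\label{run}
Let $[a,c]$ be a run of $\eta$. Put $L:=L(\eta,c)$ and $U:=S_{c-1}\tau_{[c,a-1]}M_{a-1}$. If $\eta_c\neq i$, then $M_c=U$. If $\eta_c=i$, then
\begin{equation}\label{runeq}
M_c=U+\sum_{k=a}^c\ \sum_{0\le r<L}S_{c-1}x_c^r\tau_{[c,k]}e(\eta).
\end{equation}
\end{lem}

\begin{proof}
Generators supported on disjoint sets of strands commute up to sign on each $e(\nu)$. So iterating \eqref{step} gives $M_c=U$ if $\eta_c\neq i$, and
\begin{equation}\label{iter}
M_c=U+\sum_{k=a}^c\ \sum_{0\le s<N(\eta,k)}S_{c-1}\tau_{[c,k]}x_k^se(\eta)
\end{equation}
if $\eta_c=i$. Assume $\eta_c=i$, and let $V\subseteq M_c$ be the right-hand side of \eqref{runeq}. Let $T$ be the span of the elements $\tau_ue(\eta)$, where $u\neq1$ is a permutation of $[a,c]$. Then $M_cT\subseteq M_c$, and $T^l=0$ for large $l$.

We first check that $VT\subseteq V$. For $a\le j<c$, the element $\tau_j$ commutes up to sign with the homogeneous elements of $M_{a-1}$. When the strands $a-1,\dots,c$ all have colour $i$, we also have $\tau_{[c,a-1]}\tau_j=\pm\tau_{j-1}\tau_{[c,a-1]}$, and $\tau_{j-1}\in S_{c-1}$. Hence $UT\subseteq U$. Next, for each permutation $u$ of $[a,c]$ we have $\tau_ue(\eta)=\pm\tau_{u'}\tau_{[c,k]}e(\eta)$ with $k\in[a,c]$ and $u'$ a permutation of $[a,c-1]$. So the double sum in \eqref{runeq} equals $\sum_u\sum_{0\le r<L}S_{c-1}x_c^r\tau_ue(\eta)$, which is stable under right multiplication by $T$.

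Now take $a\le k\le c$ and $0\le s<N(\eta,k)$. Moving all the $x$'s to the left, we can write
$$
\tau_{[c,k]}x_k^se(\eta)\in fe(\eta)+M_cT,
$$
where $f$ is a homogeneous (skew) polynomial in $x_k,\dots,x_c$ of total degree $s-(c-k)$, and $f=0$ if this number is negative. Since
$$
s-(c-k)<N(\eta,a)-2(k-a)-(c-k)=L-(k-a)\le L,
$$
every power of $x_c$ occurring in $f$ has exponent less than $L$. Thus $fe(\eta)\in V$, and \eqref{iter} gives $M_c=V+M_cT$. As $VT\subseteq V$, it follows that $M_c=V+M_cT^l$ for all $l\ge1$. Hence $M_c=V$.
\end{proof}

Applying Lemma \ref{run} to the runs of $\eta$ from left to right, we obtain the following.

\begin{cor}\label{gens}
The left $S_{n-1}$-module $M_n$ is generated by the elements $\tau_{[n,c]}x_c^r\tau_{[c,k]}e(\eta)$, where $\eta_k=i$, $c$ is the right end of the run containing $k$, and $0\le r<L(\eta,k)$.
\end{cor}

\medskip\noindent
{\bf Proof of Theorem \ref{thmA}:} We use induction on $n$, the case $n=0$ being trivial. Put $\eta:=\nu'$, $i:=\nu_n$ and $\nu^-:=(\nu_1,\dots,\nu_{n-1})$. For each $k$ with $\eta_k=i$, let $\eta^{(k)}$ be the word obtained by deleting the $k$th letter of $\eta$, and put $g_k:=\prod_{l>k}\chi_{i\eta_l}$. Restricting to $\{1,\dots,n-1\}$ and renumbering gives a bijection
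$$
\{w\in\Sym(\nu,\eta)\mid w(n)=k\}\to\Sym(\nu^-,\eta^{(k)}),\qquad w\mapsto w^-.
$$
The data $\eta^t,k_t,c_t$ of $w$ and $w^-$ agree for $t<n$, while $\eta^n=\eta$ and $k_n=k$. Moreover $\chi(w,\nu)=g_k\chi(w^-,\nu^-)$.

1) Let $D(\nu,\eta)$ be the graded dimension of
$$
e(\nu)\R(\beta)e(\eta)=E_{\nu_1}\cdots E_{\nu_n}F_{\eta_n}\cdots F_{\eta_1}1_\Lam .
$$
We move $E_{\nu_n}$ to the right by \eqref{EF} and use $E_i1_\Lam=0$. This gives
\begin{equation}\label{rec}
D(\nu,\eta)=\sum_{k:\,\eta_k=i}g_k\,(N(\eta,k))_i\,D(\nu^-,\eta^{(k)}),
\end{equation}
which is the recursion by which \eqref{HSformula} is proved in \cite{HS2}. Let $[a,c]$ be a run of colour $i$. For $k=a+j$ in this run we have $\eta^{(k)}=\eta^{(a)}$, $g_k=\xi_i^jg_a$ and $N(\eta,k)=N(\eta,a)-2j$. By \eqref{sum}, we may therefore replace $N(\eta,k)$ by $L(\eta,k)$ throughout \eqref{rec}. The formula follows by induction.

2) An element $y$ listed in Corollary \ref{gens} satisfies $y=e(\eta^{(k)},i)y$. The space $e(\nu)S_{n-1}e(\eta^{(k)},i)$ is the image of $e(\nu^-)\R(\beta-\al_i)e(\eta^{(k)})$, so it is spanned by the image of $\cB(\nu^-,\eta^{(k)})$. Hence $e(\nu)\R(\beta)e(\eta)=e(\nu)M_n$ is spanned by the products of these monomials with the elements $y$. These products are exactly the members of $\cB(\nu,\eta)$.

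3) Write $m^+:=\max(m,0)$, and put
$$
P_L(\nu,\eta):=\sum_w\prod_tL^\Lam(w,\nu,t)^+,\qquad P_N(\nu,\eta):=\sum_w\prod_tN^\Lam(w,\nu,t)^+ .
$$
The family $\cB(\nu,\eta)$ has $P_L(\nu,\eta)$ members. Let $d:=\dim e(\nu)\R(\beta)e(\eta)$. By Part 2) it is enough to show that $d\geq P_L(\nu,\eta)$. Under the first hypothesis this follows from Part 1) at $q=\pi=1$.

Under the second hypothesis, \eqref{HSformula} gives $d\geq P_N(\nu,\eta)$. Now
$$
P_L(\nu,\eta)=\sum_{k:\,\eta_k=i}L(\eta,k)^+P_L(\nu^-,\eta^{(k)}),
$$
and similarly for $P_N$. On each run, $\eta^{(k)}$ is constant and $L(\eta,k)$ is the average of the $N(\eta,k)$, so $\sum_kL(\eta,k)^+\le\sum_kN(\eta,k)^+$. By induction $P_L\le P_N$, and again $d\ge P_L(\nu,\eta)$.\qed

\medskip\noindent
{\bf Proof of Corollary \ref{corA}:} 1) In every subword of $\wnu$ each letter occupies a single run. Hence $L^\Lam(w,\nu,t)=\ell_t$ for all $w\in\Sym(\nu,\wnu)$. Let $t_1<t_2<\cdots$ be the positions of a given letter in $\nu$. Then $\ell_{t_1}\geq0$ and $\ell_{t_{s+1}}\geq\ell_{t_s}-1$. So if some $\ell_t$ is negative, then another one is zero. Thus $\prod_t\ell_t\geq0$, and $\cB(\nu,\wnu)$ is a basis by Theorem \ref{thmA}.

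In the factor $y_t$ of $m_{w,r}$, each crossing in $\tau_{[t,c_t]}$ involves two different colours. So $x_{c_t}^{r_t}$ moves to the left through $\tau_{[t,c_t]}$ and becomes $\pm x_t^{r_t}$, which commutes up to sign with $y_1,\dots,y_{t-1}$. Therefore $m_{w,r}=\pm x_1^{r_1}\cdots x_n^{r_n}m_{w,0}$.

2) If $\nu_t=i$, then $N^\Lam(w,\nu,t)\geq\pr{i}{\Lam}-2(n_i-1)\geq0$. So Part 3) of Theorem \ref{thmA} applies to all $\nu,\nu'$.\qed

\begin{examp}\label{ex}
Let $I=\{1,2\}$ with $1$ odd, $2$ even, $a_{12}=-2$ and $a_{21}=-1$. Suppose $\pr{1}{\Lam}=3$ and $\pr{2}{\Lam}=0$, and take $\nu=\nu'=(1,2,1,1,1)$. The integers $N^\Lam(1,\nu,t)$ are $3,1,3,1,-1$, so \eqref{HSformula} has a negative term. On the other hand, $L^\Lam(w,\nu,2)=0$ unless $w(1)=1$. For the six remaining $w$, the integers $L^\Lam(w,\nu,t)$ are $3,1,3,2,1$. Thus $\cB(\nu,\nu)$ is a basis, with $108$ elements, although neither part of Corollary \ref{corA} applies.

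Some hypothesis is needed in Part 3) of Theorem \ref{thmA}. If $a_{12}=0$, $\pr{1}{\Lam}=\pr{2}{\Lam}=1$ and $\nu=\nu'=(1,2,1)$, then the two products $\prod_tL^\Lam(w,\nu,t)$ are $-1$ and $1$. So $e(\nu)=0$, while $\cB(\nu,\nu)$ has one member.
\end{examp}

\section{Degrees of central elements in bimodules}

Throughout this section we fix $i\in I$ and write $E,F,\xi,\al$ for $E_i,F_i,\xi_i,\al_i$. Inequalities between graded dimensions are understood coefficientwise. The following definition lets us treat the center and the supercenter together.

\begin{dfn}
Let $\theta\in\Z_2$ and let $M$ be an $(R_\lam,R_\lam)$-bimodule. We denote by $\cZ^\theta(M)$ the span of the homogeneous $u\in M$ such that $au=(-1)^{\bar a(\bar u+\theta)}ua$ for all homogeneous $a\in R_\lam$.
\end{dfn}

The supercenter of $R_\lam$ is $\cZ^0(R_\lam)$. The ordinary center is the sum of the even part of $\cZ^0(R_\lam)$ and the odd part of $\cZ^1(R_\lam)$. The construction $\cZ^\theta$ commutes with direct sums and with the shifts $q$ and $\pi$. Hence $M\mapsto\gdim\cZ^\theta(M)$ is $\Z[q^{\pm1},\pi]$-linear on the split Grothendieck group.

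The next lemma is one of the triangle identities for the second adjunction between $E$ and $F$, which is due to Kashiwara \cite{Kas} in the even case and to Brundan and Ellis \cite[Proposition 6.2]{BE} in the super setting; see also \cite{LS}. We give a direct proof of the case we need, so that no sign conventions have to be compared. Let $\phi$ denote the automorphism $a\mapsto(-1)^{\rmp(i)\bar a}a$ of any of the algebras $R_\mu$.

\begin{lem}\label{zigzag}
Suppose $m:=\pr{i}{\lam}\geq0$. Put $A:=R_\lam$, $B:=R_{\lam+\al}$ and $e:=\be_i\in A$. There are a linear map $\eps:eAe\to B$ of bidegree $\xi^{-m-1}$ and finitely many homogeneous elements $a'_l\in Ae$, $b_l\in eA$ such that
\begin{enumerate}
\item[1)] $\eps(byb')=\phi^{m+1}(b)\eps(y)b'$ for all $b,b'\in B$ and $y\in eAe$;
\item[2)] $y=\sum_la'_l\,\eps(b_ly)$ for all $y\in Ae$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $B\neq0$. Let $n:=|\Lam-\lam|$ and $C:=\be_iR_{\lam-\al}\be_i$. Put $\tau:=\tau_ne\in C$, a crossing of two strands of colour $i$. Then $\tau b=\phi(b)\tau$ for $b\in B$, and $x_{n+1}a=\phi(a)x_{n+1}$ in $C$ for $a\in A$. Part 2) of Theorem \ref{KKO}, for $\lam+\al$ and for $\lam$, gives decompositions into sub-bimodules
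$$
eAe=J\oplus\bigoplus_{k=0}^{m+1}Bx_n^k,\qquad C=A\tau A\oplus\bigoplus_{k=0}^{m-1}Ax_{n+1}^k .
$$
Here $J$ is spanned by the elements $b\tau_{n-1}b'$ with $b\in B\be_i$ and $b'\in\be_iB$, where $\be_i$ is taken in $B$.

For $0\le k\le m+1$ define $\eps_k:eAe\to B$ by $y\in J+\sum_k\eps_k(y)x_n^k$. Then $\eps_k(byb')=b\,\eps_k(y)\phi^k(b')$. Since $\sigma_{ii}$ is injective, there is a well-defined left $A$-linear map $\rho_k:C\to Ae$ which vanishes on $\bigoplus_{j<m}Ax_{n+1}^j$ and satisfies
$$
\rho_k(a\tau b)=a\,\phi(\eps_k(be))\qquad(a\in Ae,\ b\in eA).
$$
Indeed, for $c\in B$ the right-hand side takes the same value on the pairs $(ac,b)$ and $(a,\phi(c)b)$. The first formula in \eqref{dots} gives
\begin{equation}\label{z1}
\rho_m(x_{n+1}^k\tau)=\pm\delta_{k,m}\,e\qquad(0\le k\le m).
\end{equation}

We claim that, with a sign independent of $y$,
\begin{equation}\label{z2}
\rho_m(\tau y\tau)=\pm\phi(\eps_{m+1}(y))\,e\qquad(y\in eAe).
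\end{equation}
If $y=b\tau_{n-1}b'\in J$, then the braid relation on three strands of colour $i$ gives $\tau y\tau=\phi(b)\tau_{n-1}\,\tau\,\tau_{n-1}\phi(b')$. As $\tau_{n-1}\phi(b')\in J$, both sides of \eqref{z2} vanish. If $y=bx_n^k$ with $k\le m+1$, then \eqref{dots} gives
$$
\tau y\tau=\phi(b)\sum_{u+v=k-1}\pm x_n^ux_{n+1}^v\tau .
$$
By \eqref{z1}, only a term with $v=m$ survives under $\rho_m$, and such a term occurs only for $k=m+1$ and $u=0$. This proves \eqref{z2}.

Now write $x_{n+1}^m=\omega+\sum_{k<m}c_kx_{n+1}^k$ in $C$, with $c_k\in A$ and $\omega=\sum_la_l\tau b_l$ for homogeneous $a_l\in Ae$, $b_l\in eA$. Multiply on the right by $\tau$ and apply $\rho_m$. By \eqref{z1} and \eqref{z2},
$$
\pm e=\rho_m(\omega\tau)=\sum_la_l\,\rho_m(\tau\,b_le\,\tau)=\pm\rho_{m+1}(\omega).
$$
So $\rho_{m+1}(\omega)=\kappa e$ with $\kappa=\pm1$. The projection $C\to A\tau A$ is a bimodule map, hence $\omega y=\phi^m(y)\omega$ for all $y\in A$. Applying $\rho_{m+1}$ for $y\in Ae$, we get
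$$
\sum_la_l\,\phi(\eps_{m+1}(b_ly))=\kappa\,\phi^m(y).
$$
Applying $\phi^m$ to this equality shows that $\eps:=\phi^{m+1}\circ\eps_{m+1}$ and $a'_l:=\kappa\phi^m(a_l)$ satisfy 2). They clearly satisfy 1).
\end{proof}

\begin{lem}\label{rotate}
Suppose $m:=\pr{i}{\lam}\geq0$, and let $X$ be an $(R_{\lam+\al},R_\lam)$-bimodule. Then for $\theta\in\Z_2$,
$$
\gdim\cZ^\theta(FX)\le\xi^{m+1}\gdim\cZ^\theta(XF).
$$
\end{lem}

\begin{proof}
We keep the notation of Lemma \ref{zigzag}, so that $FX=Ae\otimes_BX$ and $XF=Xe$. Define $\Psi:eAe\otimes_BX\to X$ by $\Psi(y\otimes z)=\eps(y)z$. This map has bidegree $\xi^{-m-1}$, is right $A$-linear, and satisfies $\Psi(bv)=\phi^{m+1}(b)\Psi(v)$ for $b\in B$. By Part 2) of Lemma \ref{zigzag},
\begin{equation}\label{recover}
u=\sum_la'_l\otimes\Psi(b_lu)\qquad\text{for all }u\in FX .
\end{equation}

Let $u\in\cZ^\theta(FX)$ be homogeneous and put $u':=\Psi(eu)$. Since $eu=eue$, we have $u'\in Xe$. The parity of $u'$ is $\bar u+(m+1)\rmp(i)$. For homogeneous $b\in B$,
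$$
bu'=(-1)^{(m+1)\rmp(i)\bar b}\,\Psi(bu)=(-1)^{\bar b((m+1)\rmp(i)+\bar u+\theta)}u'b .
$$
So $u'\in\cZ^\theta(XF)$. Moreover $\Psi(b_lu)=\pm\Psi(eub_l)=\pm u'b_l$, so \eqref{recover} shows that $u'=0$ only if $u=0$. Thus $u\mapsto u'$ is an injection of bidegree $\xi^{-m-1}$.
\end{proof}

We can now prove the degree estimate. The idea of bounding such degrees by induction from the highest weight goes back to Cautis and Lauda \cite{CL}, who take positivity of the centers as an axiom.

\begin{prop}\label{estimate}
Let $\theta\in\Z_2$ and $\mu\in P$. Assume that $\cZ^\theta(R_{\mu+k\al})$ has no negative degree part, for every $k\geq0$. Then for $0\le b\le\pr{i}{\mu}$,
$$
\xi^{\binom b2}\gdim\cZ^\theta(E^bF^b1_\mu)\ \in\ \gdim\cZ^\theta(R_\mu)+q\,\Z[q,\pi].
$$
\end{prop}

\begin{proof}
Denote the left-hand side by $Y_b(\mu)$ and put $m:=\pr{i}{\mu}$. There is nothing to prove if $R_\mu=0$ or $b=0$. We use induction on $|\Lam-\mu|$ and then on $b$.

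Let $1\le b\le m$ and $X:=E^bF^{b-1}1_\mu$. Apply \eqref{EbF} to the weight $\mu-(b-1)\al$ and tensor on the right with $F^{b-1}1_\mu$. We obtain
$$
[E^bF^b1_\mu]=\xi^{-b}[FX]+\xi^{1-b}(b)_i\,(m-b+1)_i\,[E^{b-1}F^{b-1}1_\mu].
$$
Therefore
$$
Y_b(\mu)=\xi^{\binom b2-b}\gdim\cZ^\theta(FX)+(b)_i\,(m-b+1)_i\,Y_{b-1}(\mu).
$$
Since $XF=E^bF^b1_{\mu+\al}$, Lemma \ref{rotate} shows that the first summand lies between $0$ and $\xi^{m+1-b}Y_b(\mu+\al)$. By induction and our assumption, $Y_b(\mu+\al)$ and $Y_{b-1}(\mu)$ lie in $\Z[q,\pi]$. As $m+1-b\geq1$, the first summand lies in $q\Z[q,\pi]$, and $(b)_i(m-b+1)_i\in1+q\Z[q,\pi]$. Hence $Y_b(\mu)\in Y_{b-1}(\mu)+q\Z[q,\pi]$, which completes the induction.
\end{proof}

The estimate will be applied to non-dominant weights through the following lemma.

\begin{lem}\label{reflect}
Suppose $b:=-\pr{i}{\lam}>0$, and put $\mu:=\lam+b\al$. Then for $\theta\in\Z_2$,
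$$
\gdim\cZ^\theta(R_\lam)\le\xi^{\binom b2}\gdim\cZ^\theta(E^bF^b1_\mu).
$$
\end{lem}

\begin{proof}
We may assume that $A:=R_\lam\neq0$. Let $e\in A$ be the sum of the $e(\nu)$ such that $\nu$ ends in $b$ copies of $i$. Then $E^bF^b1_\mu=eAe$.

We first show that $AeA=A$. Suppose $M:=A/AeA\neq0$. Then $E^bM=eM=0$. Let $c$ be minimal with $E^cM=0$, so that $1\le c\le b$. Tensoring \eqref{EbF} with $M$ and taking ordinary dimensions gives
$$
\dim E^cFM=c\,(c-1-b)\dim E^{c-1}M<0,
$$
which is absurd.

Renumber the last $b$ strands as $1,\dots,b$. For $1\le c\le b$, let $\Delta_c:=\tau_{[2,1]}\tau_{[3,1]}\cdots\tau_{[c,1]}e$, which corresponds to the longest element of $\Sym_c$. For $1\le k<c$ we have
$$
\tau_{[c,k]}x_ke=\pm x_c\tau_{[c,k]}e+\sum_{j=k}^{c-1}\pm\tau_{[j,k]}\tau_{[c,j+1]}e .
$$
Left multiplication by $\Delta_{c-1}$ kills the terms with $j>k$. So the elements $T_k:=\Delta_{c-1}\tau_{[c,k]}$ satisfy $T_kx_k=\pm x_cT_k\pm T_{k+1}$. Since $T_1=\Delta_c$ and $T_c=\Delta_{c-1}$, we get $\Delta_{c-1}\in A\Delta_cA$. It follows that $e=\Delta_1\in A\Delta_bA$, and hence $A\Delta_bA=A$.

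The element $\Delta_b$ has bidegree $\xi^{-\binom b2}$ and supercommutes with $R_\mu$. Thus $z\mapsto z\Delta_b$ maps $\cZ^\theta(A)$ to $\cZ^\theta(eAe)$. For homogeneous $z\in\cZ^\theta(A)$ we have $zA=Az$. So $z\Delta_b=0$ implies $zA=zA\Delta_bA=Az\Delta_bA=0$, and the map is injective.
\end{proof}

\section{Indecomposability of $\R(\beta)$}

This section is devoted to Theorem \ref{thmB}. We begin with the weights $\mu$ for which $R_\mu\neq0$. We shall use twice the following observation: if $e(\nu)\ne0$, then $e(\nu_1,\dots,\nu_t)\neq0$ for every $t$, because $e(\nu)$ is the image of this idempotent.

\begin{lem}\label{nonzero}
Let $\mu\in P$ and $i\in I$.
\begin{enumerate}
\item[1)] If $\pr{i}{\mu}>0$, then $F_iM\neq0$ for every nonzero $R_\mu$-module $M$. In particular, $R_\mu\neq0$ then implies $R_{\mu-\al_i}\neq0$.
\item[2)] If $R_\mu\neq0$ and $R_{\mu+\al_i}\neq0$, then $\be_i\neq0$ in $R_\mu$.
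\end{enumerate}
\end{lem}

\begin{proof}
In 1), $M$ is a direct summand of $E_iF_iM$ by Theorem \ref{KKO}. In 2), if $\pr{i}{\mu}\geq0$ then $R_\mu\be_i=F_i1_{\mu+\al_i}\neq0$ by 1). If $\pr{i}{\mu}<0$, then a shift of $R_\mu$ is a summand of $F_iE_i1_\mu$, so $\be_iR_\mu=E_i1_\mu\neq0$.
\end{proof}

The next lemma adapts the argument used by Kac to describe the weights of an integrable highest weight module \cite[Proposition 11.2]{Kac}.

\begin{lem}\label{positive}
Let $\lam=\Lam-\beta$ be dominant, with $R_\lam\neq0$. Let $0\neq\gamma\in Q^+$ with $\beta-\gamma\in Q^+$. Then $\pr{l}{\lam+\gamma}>0$ for some $l\in\supp\gamma$.
\end{lem}

\begin{proof}
Put $K:=\supp\gamma$, and suppose that $\pr{k}{\lam+\gamma}\le0$ for all $k\in K$. As $\lam$ is dominant, $(\al_k|\gamma)\le0$ for $k\in K$. Write $\beta-\gamma=\delta+\delta'$ with $\delta,\delta'\in Q^+$, $\supp\delta\subseteq K$ and $\supp\delta'\cap K=\emptyset$. Then
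$$
0\geq(\gamma|\lam+\gamma)=(\gamma|\Lam)-(\gamma|\delta)-(\gamma|\delta'),
$$
and each of $(\gamma|\Lam)$, $-(\gamma|\delta)$, $-(\gamma|\delta')$ is non-negative. So all three vanish. This means that $\pr{k}{\Lam}=0$ and $a_{kj}=0$ for all $k\in K$ and $j\in\supp\beta\setminus K$.

Choose $\nu\in I^\beta$ with $e(\nu)\neq0$, and let $t$ be minimal with $k:=\nu_t\in K$. Put $\mu:=\Lam-\sum_{j<t}\al_{\nu_j}$. Then $\pr{k}{\mu}=0$, and $E_k1_\mu=0$ because $k\notin\supp(\Lam-\mu)$. By Theorem \ref{KKO}, $\be_kR_{\mu-\al_k}\be_k=E_kF_k1_\mu=0$. Thus $e(\nu_1,\dots,\nu_t)=0$, a contradiction.
\end{proof}

\begin{prop}\label{glue}
Let $\lam\neq\Lam$ be dominant with $R_\lam\neq0$, and put $I_\lam:=\{i\in I\mid R_{\lam+\al_i}\neq0\}$. If $z=\sum_{i\in I_\lam}c_i\be_i$ is central in $R_\lam$, where $c_i\in\bk$, then all the $c_i$ are equal.
\end{prop}

\begin{proof}
The argument follows the pattern of the diamond lemma. Let $\beta:=\Lam-\lam$ and
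$$
\Omega:=\{\gamma\in Q^+\setminus\{0\}\mid R_{\lam+\gamma}\neq0\}.
$$
Note that $\beta-\gamma\in Q^+$ for $\gamma\in\Omega$. A {\it descent} from $\gamma\in\Omega$ is a sequence $\gamma=\gamma_r,\gamma_{r-1},\dots,\gamma_1$ in $\Omega$ such that $\gamma_1$ and all the differences $\gamma_{s+1}-\gamma_s$ are simple roots. If $\gamma_1=\al_i$, then $i\in I_\lam$, and we call $c_i$ the {\it value} of the descent.

We claim that each $\gamma\in\Omega$ has a descent, and that all descents from $\gamma$ have the same value $c(\gamma)$. We use induction on $|\gamma|$. The case $|\gamma|=1$ is trivial, so let $|\gamma|\geq2$. By Lemma \ref{positive} there is $l\in\supp\gamma$ with $\pr{l}{\lam+\gamma}>0$. By Lemma \ref{nonzero}, $\gamma-\al_l\in\Omega$, so a descent from $\gamma$ exists. It remains to show that
$$
c(\gamma-\al_k)=c(\gamma-\al_l)\quad\text{whenever $k\neq l$ and $\gamma-\al_k\in\Omega$.}
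$$

{\it Case 1: $|\gamma|\geq3$.} We have $\pr{l}{\lam+\gamma-\al_k}\geq\pr{l}{\lam+\gamma}>0$. So $\gamma-\al_k-\al_l\in\Omega$ by Lemma \ref{nonzero}. By induction, $c(\gamma-\al_k)$ and $c(\gamma-\al_l)$ both equal $c(\gamma-\al_k-\al_l)$.

{\it Case 2: $\gamma=\al_k+\al_l$.} Both $R_{\lam+\al_l}$ and $R_{\lam+\gamma}$ are nonzero. By Part 2) of Lemma \ref{nonzero}, $E_k1_{\lam+\al_l}$ is a nonzero left $R_{\lam+\gamma}$-module. By Part 1) of that lemma and Theorem \ref{KKO},
$$
\be_kR_\lam\be_l=E_kF_l1_{\lam+\al_l}\cong\chi_{kl}F_lE_k1_{\lam+\al_l}\neq0 .
$$
For $0\neq y\in\be_kR_\lam\be_l$ we have $c_ky=zy=yz=c_ly$. So $c_k=c_l$, and the claim is proved.

Finally, let $i\in I_\lam$ and choose a nonzero idempotent $e(\nu)$ in $R_{\lam+\al_i}$. The elements $\beta-\al_{\nu_1}-\dots-\al_{\nu_t}$, for $0\le t<|\beta|$, form a descent from $\beta$ which ends in $\al_i$. Hence $c_i=c(\beta)$ for every $i\in I_\lam$.
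\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thmB}:} We show by induction on $|\Lam-\lam|$ that if $R_\lam\neq0$, then
\begin{equation}\label{goal}
\gdim\cZ^0(R_\lam)\in1+q\,\N[q,\pi],\qquad\gdim\cZ^1(R_\lam)\in\N+q\,\N[q,\pi].
\end{equation}
In words, both spaces have no negative degree part and are purely even in degree zero, and $\cZ^0(R_\lam)_0=\bk\cdot1$. This is clear for $R_\Lam=\bk$. Let $\lam\neq\Lam$. By induction, the hypothesis of Proposition \ref{estimate} holds for $\mu=\lam+b\al_i$, for all $i\in I$ and $b\geq1$.

Suppose first that $b:=-\pr{i}{\lam}>0$ for some $i$. Put $\mu:=\lam+b\al_i$, so that $\pr{i}{\mu}=b$. By Lemma \ref{reflect} and Proposition \ref{estimate}, $\gdim\cZ^\theta(R_\lam)$ is bounded above by an element of $\gdim\cZ^\theta(R_\mu)+q\Z[q,\pi]$. As $1\in\cZ^0(R_\lam)$, this forces $R_\mu\ne0$, and \eqref{goal} for $\mu$ implies \eqref{goal} for $\lam$.

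Suppose now that $\lam$ is dominant. We have $1=\sum_{i\in I_\lam}\be_i$, and these $\be_i$ are nonzero by Lemma \ref{nonzero}. So $z\mapsto(z\be_i)_i$ is a bidegree preserving injection
$$
\cZ^\theta(R_\lam)\hookrightarrow\bigoplus_{i\in I_\lam}\cZ^\theta(E_iF_i1_{\lam+\al_i}).
$$
Apply Proposition \ref{estimate} with $b=1$ and $\mu=\lam+\al_i$. Together with \eqref{goal} for $\lam+\al_i$, it shows that each summand on the right has no negative degree part and is purely even in degree zero. Hence the same is true of $\cZ^\theta(R_\lam)$. For $\theta=0$, the degree zero part of the $i$th summand is one-dimensional, so it equals $\bk\be_i$. Thus any $z\in\cZ^0(R_\lam)_0$ has the form $\sum_{i\in I_\lam}c_i\be_i$. Such a $z$ is even, hence central, and Proposition \ref{glue} shows that it is a scalar. This proves \eqref{goal}.

The supercenter is $\cZ^0(R_\lam)$, and the center is the sum of the even part of $\cZ^0(R_\lam)$ and the odd part of $\cZ^1(R_\lam)$. So \eqref{goal} gives the assertions about both. The positive degree part of the center is then a nilpotent ideal of codimension one. Hence $0$ and $1$ are the only central idempotents of $R_\lam$.\qed

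\medskip\noindent
{\bf Proof of Corollary \ref{corB}:} By the categorification theorem (\cite{KK}, \cite[Theorem 10.2]{KKO1}), $\R(\beta)\neq0$ if and only if $\Lam-\beta$ is a weight of $V(\Lam)$. So 1) follows from Theorem \ref{thmB}. If $I_{\rm odd}=\emptyset$, then by \cite[Proposition 3.10]{SVV} the algebra $\R(\beta)$ has a symmetrizing form of degree $-d$, where $d=2(\Lam|\beta)-(\beta|\beta)$. This form identifies the degree $d-j$ part of the cocenter with the dual of $Z_j$. So 2) also follows from Theorem \ref{thmB}.\qed

\begin{rem}
Two questions are not settled here. The first is to extract an explicit basis from the spanning family $\cB(\nu,\nu')$ when cancellation occurs between different runs, as in the second part of Example \ref{ex}. The second is to describe the center in positive degrees. In the even case the center conjecture predicts that it consists of the symmetric elements in the $x_k$ and $e(\nu)$; see \cite{HMSW} for affine type $A$. Theorem \ref{thmB} confirms this prediction in degrees $\le0$.
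\end{rem}

\end{document}
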